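\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\W{\mathbb W}
\def\d{\mathrm d}\def\e{\mathrm e}\def\i{\mathrm i}
\def\<{\langle}\def\>{\rangle}\def\Ent{\mathrm{Ent}}\def\Var{\mathrm{Var}}
\def\L{\mathscr L}\def\PP{\mathscr P_2}\def\F{\mathscr F}\def\vv{\varepsilon}
\title{\bf Optimal Entropy Bounds for Partially Dissipative McKean-Vlasov SDEs with State and Distribution Dependent Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
For weakly interacting McKean-Vlasov SDEs that are dissipative at long distances, Huang, Kopfer and Ren proved exponential ergodicity in $\W_2$ when the noise does not depend on the position, and in relative entropy when the noise is constant and the drift is Lipschitz in the measure. We remove these restrictions. Under their monotonicity and ellipticity condition alone, the flow contracts $\W_2$, and for $t\ge1$ its entropy relative to the equilibrium $\mu_\infty$ is at most $Cr^2(1+|\log r|)$, where $r=\e^{-\lambda t}\W_2(\mu_0,\mu_\infty)$. The logarithm is necessary both as $r\to0$ and as $r\to\infty$. It disappears if the drift is Lipschitz in the measure and the noise depends only on the position or only on the measure. In the latter case the log-Harnack inequality, which those authors left open, is nevertheless false.
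\end{abstract}

\noindent AMS subject classification: 60H10, 60J60, 60E15.\\
Keywords: McKean-Vlasov SDEs, exponential ergodicity, relative entropy, Talagrand inequality, log-Harnack inequality, multiplicative noise

\tableofcontents

\section{Introduction}
\subsection{Background on McKean-Vlasov SDEs}

Let $\PP$ be the set of probability measures on $\R^d$ with $\|\mu\|_2:=\mu(|\cdot|^2)^{1/2}<\infty$. We write $\W_p$ for the $L^p$-Wasserstein distance, $\Ent(\cdot|\cdot)$ for the relative entropy, $\|\mu-\nu\|=\sup_A|\mu(A)-\nu(A)|$, and $\L_X$ for the law of $X$. We study
\begin{equation}\label{MV}
\d X_t=b(X_t,\L_{X_t})\d t+\sigma(X_t,\L_{X_t})\d W_t,
\end{equation}
where $W$ is a Brownian motion of any finite dimension and the measurable coefficients satisfy the following condition from \cite{HKR}.
\begin{enumerate}
\item[{\bf(H)}] The drift is bounded on bounded subsets of $\R^d\times\PP$, and $b,\sigma$ are continuous in $x$. For some positive $K_1,K_2,K_I,r_0,\delta_1,\delta_2$ we have $\delta_2I\le\sigma\sigma^*\le\delta_1I$ and
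\begin{align*}
&2\<b(x,\gamma)-b(y,\gamma'),x-y\>+\|\sigma(x,\gamma)-\sigma(y,\gamma')\|_{HS}^2\\
&\le\big(K_11_{\{|x-y|\le r_0\}}-K_21_{\{|x-y|>r_0\}}\big)|x-y|^2+K_I\W_2(\gamma,\gamma')^2.
\end{align*}
\end{enumerate}
This condition does not limit the growth of $b$, and it does not make $b$ Lipschitz in either variable or $\sigma$ Lipschitz in $x$. It makes \eqref{MV} well-posed in $\PP$ \cite[Theorem 4.1]{HKR}. Let $P_t^*\mu$ be the law of $X_t$ when $\L_{X_0}=\mu$. Some statements also use
\begin{enumerate}
\item[{\bf(L)}] $|b(x,\gamma)-b(x,\gamma')|\le K\W_2(\gamma,\gamma')$ for some $K$ and all $x,\gamma,\gamma'$.
\end{enumerate}
Under {\bf(H)}, this is equivalent to the extra drift condition of \cite[Theorem 2.13(3)]{HKR}, which reads $\<b(x,\gamma)-b(y,\gamma'),x-y\>\le K|x-y|^2+K|x-y|\W_2(\gamma,\gamma')$.

Our aim is to determine what {\bf(H)} alone implies when $K_I$ is small. Put
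$$\psi(r)=r^2(1+|\log r|),\qquad \psi(0)=0.$$
We show that the flow contracts $\W_2$ at some rate $\lambda$, and that the invariant probability measure $\mu_\infty$ satisfies
\begin{equation}\label{main}
\Ent(P_t^*\mu|\mu_\infty)\le C\psi\big(\e^{-\lambda t}\W_2(\mu,\mu_\infty)\big),\qquad t\ge1,\ \mu\in\PP.
\end{equation}
The order of $\psi$ is optimal at both $0$ and $\infty$.

\subsection{Related works}
\subsubsection{Exponential ergodicity under partial dissipativity}

The closest result is \cite[Theorem 2.13]{HKR}. For small $K_I$ and $\sigma=\sigma(\gamma)$, it gives a log-Sobolev inequality for $\mu_\infty$ and exponential convergence to $\mu_\infty$ in $\W_2$. For constant $\sigma$ and under {\bf(L)}, it also gives
\begin{equation}\label{lin}
\Ent(P_t^*\mu|\mu_\infty)\le C\e^{-2\lambda t}\Ent(\mu|\mu_\infty),\qquad t\ge1.
\end{equation}
Kinetic equations with Lipschitz drift and $\sigma=\sigma(\gamma)$ were later treated in \cite{HKMR}. For the uniformly dissipative case see \cite{RW21,W18}, and for convergence in $\W_1$ or weighted variation distances see \cite{EGZ,HWX,HLM}. Without interaction, Monmarch\'e \cite{M23,M26} proved $\W_p$-contraction at high diffusivity or under a spectral criterion. Lu \cite{Lu} proved it for gradient drifts with additive noise of any size, by means of functional inequalities for the transition laws that are uniform in time. Our proof of the $\W_2$ estimate has a similar plan, but it uses no log-Sobolev inequality.

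\subsubsection{Entropy estimates for distribution dependent noise}

One usually passes from $\W_2$ to entropy by the log-Harnack inequality, whose equivalent entropy form is
\begin{equation}\label{LH}
\Ent(P_1^*\mu|P_1^*\nu)\le C\W_2(\mu,\nu)^2,\qquad\mu,\nu\in\PP.
\end{equation}
It is known for $\sigma=\sigma(x)$ under {\bf(L)} \cite{W18}, for $\sigma=\sigma(\gamma)$ with Lipschitz drift \cite{HW}, and for $\sigma=\sigma(x,\gamma)$ under regularity assumptions well beyond {\bf(H)} \cite{RW23}. The case of measure dependent noise and a monotone drift satisfying {\bf(L)} is stated as open in \cite[Remark 2.14]{HKR}. We show that \eqref{LH} can fail in this case even for $\sigma=\sigma(\gamma)$, while \eqref{lin} still holds for such $\sigma$.

The main new tool is Theorem \ref{reg}. It says that at a fixed time the solution is unlikely to be near a point where the drift is large, however fast the drift grows.

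\paragraph{Outline}
Section 2 treats SDEs with a prescribed flow of measures. Section 3 proves ergodicity in $\W_2$ (Theorem \ref{W2}) and the main result, ergodicity in entropy (Theorem \ref{ENT}). Section 4 shows that $\psi$ is optimal and that \eqref{LH} can fail. Two auxiliary lemmas are proved in Section 5.

\section{Decoupled SDEs}

Assume {\bf(H)}. For a flow $\mu_\cdot\in C([0,\infty);\PP)$, put $b_t=b(\cdot,\mu_t)$, $\sigma_t=\sigma(\cdot,\mu_t)$ and $a_t=\sigma_t\sigma_t^*$. The equation
\begin{equation}\label{dec}
\d X_t=b_t(X_t)\d t+\sigma_t(X_t)\d W_t
\end{equation}
is well-posed \cite[Theorem 4.1]{HKR}, and $P_{s,t}$ denotes its transition kernel. A constant is \emph{structural} if it depends only on $K_1,K_2,r_0,\delta_1,\delta_2$. All constants in Sections 2.1 and 2.2 are structural.

\subsection{Coupling by change of measure}

The following lemma is Wang's coupling \cite{W11}, stopped short of coalescence so that the two diffusion coefficients may differ.

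\begin{lem}\label{cpl}
Let $\d X_t=(\beta_t+v_t)\d t+\Sigma_t\d W_t$ be an It\^o process on $[0,1]$ with $X_0=x$ and $\Sigma\Sigma^*\le\delta_1I$. Suppose that, for a progressively measurable $\eta$,
$$2\<\beta_t-b_t(z),X_t-z\>+\|\Sigma_t-\sigma_t(z)\|_{HS}^2\le K_1|X_t-z|^2+\eta_t^2,\qquad z\in\R^d.$$
For $y\in\R^d$ and $h\in[0,1]$, set
$$\Theta_h=|x-y|^2+\int_0^1\Big(|v_t|^2+\frac{\eta_t^2}{1+h-t}\Big)\d t.$$
There are constants $C,p>1$ and, for each $h\in(0,1]$, a process $Y$ with the following properties.
\begin{enumerate}
\item[$(1)$] $\E|X_1-Y_1|^2\le h\E\Theta_h$ and $\Ent(\L_{Y_1}|P_{0,1}(y,\cdot))\le C\E\Theta_h$. Consequently $\Ent(\L_{X_1}|P_{0,1}(y,\cdot))\le C\E\Theta_0$.
\item[$(2)$] If $\Theta_h\le\theta$ a.s.\ for a constant $\theta$, then for $t\in[0,1]$ and $f\ge0$,
$$\E\exp\frac{|X_t-Y_t|^2}{8\delta_1(1+h-t)}\le\e^{C\theta},\qquad(\E f(Y_t))^p\le\e^{C\theta}P_{0,t}f^p(y).$$
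\end{enumerate}
In particular, for $0<t-s\le1$ and $f\ge0$,
\begin{equation}\label{Har}
(P_{s,t}f(x))^p\le P_{s,t}f^p(y)\e^{\frac{C|x-y|^2}{t-s}},\qquad
\Ent(\delta_xP_{s,t}|\delta_yP_{s,t})\le\frac{C|x-y|^2}{t-s}.
\end{equation}
By Jensen's inequality, $p$ may be increased without changing $C$.
\end{lem}

\begin{proof}
Let $\xi_t=1+h-t$ and $A=K_1+2$. By \cite[Theorem 3.1.1]{PR} we can solve
$$\d Y_t=b_t(Y_t)\d t+\sigma_t(Y_t)\d W_t+A\xi_t^{-1}(X_t-Y_t)\d t,\qquad Y_0=y.$$
Put $Z=X-Y$ and $N_t=\int_0^t|Z_s|^2\xi_s^{-2}\d s$. Since $\xi\le2$ and $2|v||Z|/\xi\le|v|^2+|Z|^2/\xi^2$, It\^o's formula gives
$$|Z_t|^2/\xi_t+2N_t\le\Theta_h+M_t,$$
where $M$ is a local martingale with $\<M\>\le16\delta_1N$. Hence $\E(|Z_1|^2/h+2N_1)\le\E\Theta_h$. Moreover $\E\e^{(M_t-N_t)/(8\delta_1)}\le1$, so in case (2)
\begin{equation}\label{expN}
\E\exp\big((|Z_t|^2/\xi_t+N_t)/(8\delta_1)\big)\le\e^{\theta/(8\delta_1)}.
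\end{equation}

Let $u_t=A(\sigma_t^*a_t^{-1})(Y_t)Z_t/\xi_t$ and $R=\exp(-\int_0^1\<u,\d W\>-\frac12\int_0^1|u|^2\d t)$. Then $\int_0^1|u|^2\d t\le A^2N_1/\delta_2$. Switch off the extra drift when $N$ reaches $n$, apply Girsanov's theorem, and let $n\to\infty$. Fatou's lemma gives $\E[Rf(Y_t)]\le P_{0,t}f(y)$ for $f\ge0$. For bounded $g$, Jensen's inequality then yields
$$\E g(Y_1)\le\log P_{0,1}\e^g(y)-\E\log R\le\log P_{0,1}\e^g(y)+C\E\Theta_h.$$
This is the first entropy bound. The second follows by lower semicontinuity as $h\to0$.

With $q=1/(p-1)$, H\"older's and Schwarz's inequalities give
$$(\E f(Y_t))^p\le P_{0,t}f^p(y)(\E R^{-q})^{p-1},\qquad(\E R^{-q})^2\le\E\e^{(2q^2+q)\int_0^1|u|^2\d t}.$$
For large $p$, (2) now follows from \eqref{expN}.

Finally, let $X$ solve \eqref{dec}, take $v=\eta=0$ and let $h\to0$. This proves \eqref{Har} on $[0,1]$, first for bounded continuous $f$ and then for all $f\ge0$. The proof used only $K_1,\delta_1,\delta_2$, so a time shift and Brownian scaling give the general case.
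\end{proof}

\subsection{Hypercontractivity and Talagrand inequality}

\begin{thm}\label{froz}
There are structural constants $c_0,\lambda_0,C_T>0$ such that
\begin{equation}\label{frozW}
\W_2(\nu P_{0,t},\nu'P_{0,t})\le c_0\e^{-\lambda_0t}\W_2(\nu,\nu'),\qquad\nu,\nu'\in\PP,\ t\ge0.
\end{equation}
Moreover, let $\nu_t=\delta_{x_0}P_{0,t}$ for some $x_0$, or let the flow be constant and $\nu_t\equiv\nu_0\in\PP$ be invariant for \eqref{dec}. Then
\begin{equation}\label{T2}
\W_2(\nu,\nu_t)^2\le C_T\Ent(\nu|\nu_t),\qquad\nu\in\PP,\ t\ge0.
\end{equation}
\end{thm}

\begin{rem}
Step (ii) below adapts Hairer and Mattingly's proof of Harris' theorem \cite{HM}. The route from hyperboundedness and $L^2$ decay to entropy decay is classical, see \cite{W17,HKMR}. Step (iv) is a discrete time variant of the Otto--Villani argument \cite{OV}.
\end{rem}

\begin{proof}
(i) \emph{Two synchronous couplings.} Let $Z$ be the difference of two solutions with the same noise, started from $x,y$ at time $s$. With $B=(K_1+K_2)r_0^2$,
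$$\d|Z|^2\le(B-K_2|Z|^2)\d t+\d M,\qquad\d\<M\>\le16\delta_1|Z|^2\d t.$$
Put $\theta_0=K_2/(16\delta_1)$ and $r_1^2=2B/K_2$. It\^o's formula for $\exp(\theta_0\e^{-K_2(s+\tau-t)/2}|Z_t|^2)$ gives
\begin{equation}\label{syn}
\E\e^{\theta_0|Z_{s+\tau}|^2}\le\exp\big(\theta_0r_1^2+\theta_0\e^{-K_2\tau/2}|x-y|^2\big).
\end{equation}
Use \eqref{Har} on one further unit of time, with $p\ge4$ so large that $C/(p-1)\le\theta_0$. H\"older's inequality yields
\begin{equation}\label{Har2}
(P_{s,s+\tau+1}f(x))^p\le C\exp\big(C\e^{-K_2\tau/2}|x-y|^2\big)P_{s,s+\tau+1}f^p(y).
\end{equation}
We also have, by the argument of \cite{DGW},
\begin{equation}\label{DGW}
\W_2(\nu,\delta_xP_{s,t})^2\le2\delta_1\e^{(K_1+1)(t-s)}\Ent(\nu|\delta_xP_{s,t}).
\end{equation}
Indeed, by approximation we may suppose that the density $f$ of $\nu$ and $1/f$ are bounded. Under $\mathbb Q=f(X_t)\P$ the noise acquires a drift $u$ with $\E_{\mathbb Q}\int|u|^2=2\Ent(\nu|\delta_xP_{s,t})$. If $Z$ is the difference between $X$ and the solution driven by the $\mathbb Q$-Brownian motion, then $|Z|^2$ has drift at most $(K_1+1)|Z|^2+\delta_1|u|^2$. Gronwall's lemma gives \eqref{DGW}.

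(ii) \emph{Decay of Lipschitz constants.} By \eqref{syn}, there is $\tau\ge1$ such that $P=P_{s,s+\tau}$ satisfies $\W_1(\delta_xP,\delta_yP)\le r_1+|x-y|/4$. By \eqref{Har} for indicator functions, there is $\vv\in(0,1)$ with $\|\delta_xP-\delta_yP\|\le1-\vv$ whenever $|x-y|\le4r_1$. Let $\kappa=\vv/(4r_1)$ and $D(\nu,\nu')=\|\nu-\nu'\|+\kappa\W_1(\nu,\nu')$. Treating $|x-y|\le4r_1$ and $|x-y|>4r_1$ separately, we find
$$D(\delta_xP,\delta_yP)\le\varrho(1+\kappa|x-y|),\qquad\varrho=\frac{1+\vv/2}{1+\vv}<1.$$
Integration against an optimal coupling gives $D(\nu P,\nu'P)\le\varrho D(\nu,\nu')$ for mutually singular $\nu,\nu'$. This extends to all pairs because $D$ is a norm of $\nu-\nu'$. By \eqref{Har}, Pinsker's inequality and synchronous coupling, $D(\delta_xP_{s,s+1},\delta_yP_{s,s+1})\le C|x-y|$. Therefore
\begin{equation}\label{Lip}
\mathrm{Lip}(P_{s,t}f)\le C\e^{-c(t-s)}\min\{\mathrm{Lip}(f),\|f\|_\infty\},\qquad t-s\ge1,
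\end{equation}
and the bound by $\mathrm{Lip}(f)$ holds for $t-s\le1$ as well.

By \eqref{DGW} and \cite{BG}, a kernel over a time at most one satisfies $P\e^f\le\e^{Pf+C\mathrm{Lip}(f)^2}$. Iterating this and summing \eqref{Lip}, we get
\begin{equation}\label{conc}
\nu_t(\e^f)\le\e^{\nu_t(f)+C\mathrm{Lip}(f)^2}
\end{equation}
for $\nu_t=\delta_{x_0}P_{0,t}$. Letting $t\to\infty$ gives it in the invariant case.

(iii) \emph{Hypercontractivity.} Let $\|P_{s,t}\|_{q\to q'}$ denote the norm from $L^q(\nu_t)$ to $L^{q'}(\nu_s)$. Take $t=s+\tau+1$ and $f\ge0$ with $\nu_t(f^p)=1$. The set $A=\{P_{s,t}f^p\le2\}$ has $\nu_s(A)\ge1/2$, and \eqref{Har2} gives
$$(P_{s,t}f)^{2p}\le C\exp\big(C\e^{-K_2\tau/2}\mathrm{dist}(\cdot,A)^2\big).$$
By \eqref{conc}, $\|P_{s,t}\|_{p\to2p}\le C$ for a large fixed $\tau$. Interpolation with $\|P_{s,t}\|_{1\to1}\le1$ bounds $\|P_{s,t}\|_{q\to q'}$ for $1<q\le p$ and $1-\frac1{q'}=\frac{2p-1}{2p-2}(1-\frac1q)$. After finitely many compositions, $\|P_{s,t}\|_{3/2\to4}\le C$ for all large $t-s$.

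On the other hand, \eqref{Lip} and \eqref{conc} give $\|P_{s,t}-\nu_t\|_{\infty\to4}\le C\e^{-c(t-s)}$. Interpolating again, we find $\tau_0$ such that $\|P_{s,t}-\nu_t\|_{2\to4}\le1/2$ when $t-s=\tau_0$. For $\bar f=\nu_t(f)$ and $G=P_{s,t}f-\bar f$ we have $\nu_s(G)=0$, so
$$\nu_s((P_{s,t}f)^4)\le\bar f^4+8\bar f^2\nu_s(G^2)+3\nu_s(G^4)\le\nu_t(f^2)^2.$$
Taking $f=\e^{g/2}$ gives $\nu_s(\e^{2P_{s,t}g})\le\nu_t(\e^g)^2$. By the variational formula for entropy,
\begin{equation}\label{sdpi}
\Ent(\nu P_{s,s+\tau_0}|\nu_{s+\tau_0})\le\tfrac12\Ent(\nu|\nu_s).
\end{equation}

(iv) \emph{Conclusion.} For $t\le\tau_0$, \eqref{T2} follows from \eqref{DGW}, and in the invariant case we may take $t$ large. So let $s=t-\tau_0\ge0$, $P=P_{s,t}$ and $\nu=f\nu_t$. Put $\nu'=(Pf)\nu_s$ and $Q(x,\d y)=f(y)P(x,\d y)/Pf(x)$. Then $\nu=\nu'Q$ and
$$\Ent(\nu|\nu_t)=\Ent(\nu'|\nu_s)+\int\Ent(\delta_xQ|\delta_xP)\nu'(\d x).$$
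By \eqref{DGW} and \eqref{sdpi}, the measure $S\nu:=\nu'P$ satisfies
$$\W_2(\nu,S\nu)^2\le C\Ent(\nu|\nu_t),\qquad\Ent(S\nu|\nu_t)\le\tfrac12\Ent(\nu|\nu_t).$$
Thus $S^k\nu\to\nu_t$ in variation. Summing $\W_2(S^k\nu,S^{k+1}\nu)$ and using lower semicontinuity proves \eqref{T2}.

For $t\ge1$, \eqref{T2}, \eqref{sdpi} and \eqref{Har} give
$$\W_2(\delta_yP_{0,t},\delta_xP_{0,t})^2\le C2^{-\lfloor(t-1)/\tau_0\rfloor}|x-y|^2.$$
Synchronous coupling covers $t\le1$. Integration against an optimal coupling gives \eqref{frozW}.
\end{proof}

\subsection{Size of the drift near the solution}

From now on, constants not called structural may also depend on $d$ and on the coefficients. For $m\ge2$ and $r\in(0,1]$, define the closed set
$$G_r^m=\big\{z:\ |b(z',\gamma)|\le1/r\text{ whenever }|z'-z|\le r\text{ and }\|\gamma\|_2\le m\big\}.$$

\begin{thm}\label{reg}
There are $C>0$ and $\alpha\in(0,1)$ with the following property. If $m\ge2$, $|x|\le m$ and $\|\mu_t\|_2\le m$ on $[0,1]$, then
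$$P_{0,T}(x,\R^d\setminus G_r^m)\le Cmr^\alpha,\qquad T\in[1/4,1],\ r\in(0,1].$$
\end{thm}

\begin{rem}
The time-integrated bound \eqref{mom} is of a kind familiar from C\'epa \cite{Ce}. The difficulty is to treat one fixed time when nothing is known about the regularity of $t\mapsto\mu_t$. We show that $X_T$ lies inside the convex hull of its own past, where monotonicity controls the drift.
\end{rem}

\begin{proof}
Write $X_t=x+\int_0^t\beta_s\d s+M_t$ with $\beta_t=b_t(X_t)$. Compare $(z,\gamma)$ with $(z',\delta_0)$ in {\bf(H)} and maximize over $|z'|\le1$. This gives
$$|b(z,\gamma)|+\<b(z,\gamma),z\>\le C(m^2+|z|^2),\qquad\|\gamma\|_2\le m.$$
It\^o's formula for $|X_t|^2$ therefore yields
\begin{equation}\label{mom}
\E\sup_{t\le1}|X_t|^2+\E\int_0^1|\beta_t|\d t\le Cm^2.
\end{equation}
For $0<s\le T$ let $\varphi_s(t)=(1-(T-t)/s)^+$ and $\bar X_s=s^{-1}\int_{T-s}^TX_t\d t$, so that $X_T-\bar X_s=\int_0^T\varphi_s\d X$.

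(i) \emph{The good event.} Let $\Lambda\ge\Lambda_0m^4$ with $\Lambda_0$ large. Put $N=3^d+1$ and $S_i=\Lambda^{-100^i}$ for $1\le i\le N$. We use \eqref{mom}, Kolmogorov's criterion and Lemma \ref{hull}. Outside an event of probability $C\Lambda^{-c}$, with $0<c\le1/4$, we have
$$\sup_{t\le1}|X_t|^2\le\Lambda^{3/4},\qquad\int_0^1|\beta_t|\d t\le\Lambda,\qquad|M_t-M_{t'}|\le\Lambda|t-t'|^{1/3}\quad(t,t'\le1),$$
and, for each $S\in\{S_i,S_i\Lambda^{-2}:i\le N\}$ and each unit vector $n$,
\begin{equation}\label{hl}
\max_{S/\Lambda\le s\le S}\Big\<\int_0^T\varphi_s\d M,n\Big\>\ge c\sqrt{S/\Lambda}.
\end{equation}
Fix a path with these properties. For $t\le1$, $\|\gamma\|_2\le m$ and $|z|\le1+\sup_{t\le 1}|X_t|$,
\begin{equation}\label{two}
|\beta_t|+\<\beta_t,X_t\>\le\Lambda,\qquad\<b(z,\gamma)-\beta_t,z-X_t\>\le\Lambda.
\end{equation}
Averaging the second inequality over $t\in[T-s,T]$ gives
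\begin{equation}\label{avg}
\<b(z,\gamma),z-\bar X_s\>\le2\Lambda^2/s.
\end{equation}

(ii) \emph{A modulus of continuity at $T$.} Let $h\le1/64$ and $\Delta_t=\int_t^{t+h}\beta_s\d s$. Since $\int_0^{T-h}|\Delta_t|\d t\le\Lambda h$, some $t_0\in[T-h-\sqrt h,T-h]$ has $|\Delta_{t_0}|\le\Lambda\sqrt h$. By \eqref{two},
$$\frac{\d}{\d t}|\Delta_t|^2=2\<\beta_{t+h}-\beta_t,\Delta_t\>\le2\Lambda+2\Lambda h^{1/3}(|\beta_{t+h}|+|\beta_t|).$$
Hence $|\Delta_{T-h}|^2\le7\Lambda^2h^{1/3}$, and
\begin{equation}\label{mod}
|X_T-X_{T-h}|\le4\Lambda h^{1/6}.
\end{equation}

(iii) \emph{At some scale the drift is negligible.} By \eqref{hl} and separation, there is a convex combination $\phi_i$ of the functions $\varphi_s$, $S_i/\Lambda\le s\le S_i$, with $\int_0^T\phi_i\d M=0$. The same combination $z_i$ of the points $\bar X_s$ satisfies
$$X_T-z_i=k_i:=\int_0^T\phi_i(t)\beta_t\d t.$$
On $[T-S_1,T]$ we have $|X_t-X_T|\le1/2$, so $|\beta_t|\le2\Lambda-2\<\beta_t,X_T\>$ by \eqref{two}. It follows that
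\begin{equation}\label{var}
\int_0^T\phi_i|\beta_t|\d t\le2\Lambda S_i+\Lambda|k_i|.
\end{equation}
Suppose that $|k_i|>S_i^{3/4}$ for every $i$. For $i<j$, \eqref{avg}, \eqref{mod} and \eqref{var} give
\begin{align*}
\<k_j,k_i\>&=\int_0^T\phi_j\big(\<\beta_t,X_t-z_i\>+\<\beta_t,X_T-X_t\>\big)\d t\\
&\le2\Lambda^3S_j/S_i+12\Lambda^2S_j^{1/6}|k_j|\le\tfrac12|k_i||k_j|,
\end{align*}
because $S_j\le S_i^{100}$ and $S_i\le\Lambda^{-100}$. The $N$ unit vectors $k_i/|k_i|$ are then at mutual distance at least one. Comparing volumes gives $N\le3^d$, a contradiction. So $|k_i|\le S_i^{3/4}$ for some $i$.

(iv) \emph{Conclusion.} For this $i$ we have $\phi_i\ge1/2$ on $[T-S_i\Lambda^{-2},T]$. By \eqref{var}, the integral of $|\beta|$ over that interval is at most $6\Lambda S_i^{3/4}$. By \eqref{hl}, for each unit vector $n$ there is $s\ge S_i\Lambda^{-3}$ with
$$\<X_T-\bar X_s,n\>\ge cS_i^{1/2}\Lambda^{-3/2}-6\Lambda S_i^{3/4}\ge2S_i.$$
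Let $|z-X_T|\le S_i$ and $\|\gamma\|_2\le m$, and take $n$ in the direction of $b(z,\gamma)$. Then \eqref{avg} gives $S_i|b(z,\gamma)|\le2\Lambda^5/S_i$, so $|b(z,\gamma)|\le S_i^{-3}$. Thus $X_T\in G_r^m$ for $r=S_N^3$.

This proves the theorem with $\alpha=c/(3\cdot100^N)$ for those $r$ that correspond to $\Lambda\ge\Lambda_0m^4$. For the other $r$ it is trivial, since then $mr^\alpha\ge\Lambda_0^{-c}$.
\end{proof}

\section{Exponential ergodicity of McKean-Vlasov SDEs}
\subsection{$L^2$-Wasserstein distance}

\begin{thm}\label{W2}
Assume {\bf(H)}. There are structural constants $K_*\in(0,1]$, $c\ge1$ and $\lambda,C_T>0$ such that, if $K_I\le K_*$, then
\begin{equation}\label{con}
\W_2(P_t^*\mu,P_t^*\nu)\le c\e^{-\lambda t}\W_2(\mu,\nu),\qquad t\ge0,\ \mu,\nu\in\PP.
\end{equation}
Moreover, \eqref{MV} has a unique invariant probability measure $\mu_\infty\in\PP$, and $\W_2(\mu,\mu_\infty)^2\le C_T\Ent(\mu|\mu_\infty)$ for all $\mu\in\PP$.
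\end{thm}

\begin{rem}
Compared with \cite[Theorem 2.13(2)]{HKR}, the noise may depend on $x$, any two solutions are compared, and the constants do not depend on $d$.
\end{rem}

\begin{proof}
Let $w(t)=\W_2(P_t^*\mu,P_t^*\nu)$, and let $P_{s,t}$ belong to the flow $P_\cdot^*\mu$. Synchronous coupling gives $w(t)^2\le\e^{(K_1+K_I)t}w(0)^2$ and
$$\W_2(\nu P_{0,t},P_t^*\nu)^2\le K_I\int_0^t\e^{K_1(t-s)}w(s)^2\d s\le\e^{K_1t}(\e^{K_It}-1)w(0)^2.$$
Choose $t_1>0$ with $c_0\e^{-\lambda_0t_1}\le1/4$, and then $K_*$ with $\e^{K_1t_1}(\e^{K_*t_1}-1)\le1/16$. By \eqref{frozW}, $w(t_1)\le w(0)/2$, which implies \eqref{con}. The unique fixed point of $P_{t_1}^*$ is fixed by every $P_t^*$, since these maps commute. It is invariant for \eqref{dec} with the constant flow $\mu_\infty$, so \eqref{T2} applies.
\end{proof}

\subsection{Relative entropy}

\begin{thm}\label{ENT}
Assume {\bf(H)} with $K_I\le K_*$. There is $C>0$ such that the following hold for all $t\ge1$ and $\mu\in\PP$, where $r=\e^{-\lambda t}\W_2(\mu,\mu_\infty)$.
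\begin{enumerate}
\item[$(1)$] $\Ent(P_t^*\mu|\mu_\infty)\le Cr^2(1+|\log r|)$.
\item[$(2)$] Under {\bf(L)}, $\Ent(P_t^*\mu|\mu_\infty)\le Cr^2(1+\log^+(1/r))$.
\item[$(3)$] Under {\bf(L)}, if $\sigma=\sigma(x)$ or $\sigma=\sigma(\gamma)$, then
$$\Ent(P_t^*\mu|\mu_\infty)\le Cr^2\le CC_T\e^{-2\lambda t}\Ent(\mu|\mu_\infty).$$
\end{enumerate}
\end{thm}

\begin{rem}
Part (3) for constant $\sigma$ is \cite[Theorem 2.13(3)]{HKR}. Theorem \ref{sharp} shows that the logarithms in (1) and (2) cannot be improved. In step (v) we rewrite a difference of diffusion matrices as a drift, as in \cite{BRS}. Here this is done only on a regular part of the law.
\end{rem}

\begin{proof}
The three bounds are increasing in $r$ and change by a bounded factor when $r$ is multiplied by a constant. By \eqref{con} and the semigroup property, it suffices to treat $t=1$ and $\mu\ne\mu_\infty$.

Put $\mu_t=P_t^*\mu$ and $w=c\W_2(\mu,\mu_\infty)$, so that $\W_2(\mu_t,\mu_\infty)\le w$. Let $P_{s,t}$ be the kernel of the flow $\mu_\cdot$ and $\bar P_t$ the semigroup of the constant flow $\mu_\infty$. For $x,y\in\R^d$ set
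$$\rho=\delta_xP_{0,1},\qquad\bar\rho=\delta_y\bar P_1,\qquad m=2+|x|+|y|+w+\|\mu_\infty\|_2.$$
Let $\Pi$ be an optimal coupling of $\mu$ and $\mu_\infty$. By joint convexity of entropy,
\begin{equation}\label{cvx}
\Ent(\mu_1|\mu_\infty)\le\int\Ent(\rho|\bar\rho)\d\Pi,\quad\text{while}\quad\int|x-y|^2\d\Pi\le w^2,\quad\int m^2\d\Pi\le C(1+w^2).
\end{equation}
Let $X$ solve \eqref{dec} from $x$. We apply Lemma \ref{cpl} to $X$, with the constant flow $\mu_\infty$ as reference. Under {\bf(H)} we may take $v=0$ and $\eta^2=K_Iw^2$. Under {\bf(L)} we may instead take $\beta_t=b(X_t,\mu_\infty)$, $|v|\le Kw$ and $\eta^2=4d\delta_1$. In both cases
\begin{equation}\label{Th}
\Theta_h\le Cm^2+\eta^2\log(2/h).
\end{equation}
Below, $h\in(0,1/2]$ and $G(h)=G^m_{h^{1/4}}$. The exponent $\alpha\in(0,1/2]$ may decrease from line to line. No constant depends on $x,y,\mu$ or $h$.

(i) \emph{Regularity of the two laws.} Theorem \ref{reg} gives $\P(X_{1-h}\notin G(h))\le Cmh^\alpha$. By Lemma \ref{gau}(1), $\rho$ is within variation distance $Cmh^\alpha$ of a mixture of Gaussian laws with covariances at least $\delta_2hI$. A translation by $z$ moves such a mixture by at most $C|z|/\sqrt h$. The same applies to $\bar\rho$. If $H_h$ denotes convolution with $N(0,h^2I)$, we obtain
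\begin{equation}\label{bes}
\|\rho H_h-\rho\|+\|\bar\rho H_h-\bar\rho\|\le Cmh^\alpha.
\end{equation}

(ii) \emph{Tail of the likelihood ratio.} Take $p\ge2\delta_1/\delta_2$. If two Gaussian laws $\gamma_1,\gamma_2$ have the same mean and covariances between $\delta_2hI$ and $\delta_1hI$, then H\"older's inequality gives $\gamma_1(A)\le C\gamma_2(A)^{1/p}$ for Borel sets $A$. Applying Lemma \ref{gau}(1) to both flows, we get
\begin{equation}\label{loc}
P_{1-h,1}(z,A)\le Ch^\alpha+C\bar P_h(z,A)^{1/p},\qquad z\in G(h).
\end{equation}

Let $\nu=\delta_y\bar P_{1-h}$ and $u\ge1$. Partition $\R^d$ into cubes of side $\sqrt h$, and let $B$ be the union of the cubes of $\nu$-measure less than $\e^{-u}$. Count the cubes that meet the ball of radius $\e^{u/(2d)}$, and use \eqref{mom} outside that ball. This gives $\nu(B)\le Cm^2h^{-d/2}\e^{-u/(2d)}$. Let $Y$ be the process of Lemma \ref{cpl}. By Lemma \ref{cpl}(2) and \eqref{Th}, the choice
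$$u=C\big(m^2+(1+\eta^2)\log(1/h)\big)$$
with $C$ large makes
$$\P(Y_{1-h}\in B)+\P(|X_{1-h}-Y_{1-h}|^2>uh)\le h.$$
Outside these two events, integrate \eqref{Har} with respect to $\nu$ over the cube containing $Y_{1-h}$. This gives $\bar P_h(X_{1-h},A)^p\le\e^{Cu}\bar\rho(A)$. With \eqref{loc},
$$\rho(A)\le Cmh^\alpha+\e^{Cu}\bar\rho(A)^{1/p^2}.$$

Letting $h\to0$ for a $\bar\rho$-null set $A$ shows that $\rho\ll\bar\rho$. Put $F=\log(\d\rho/\d\bar\rho)$. Since $\bar\rho(F>N)\le\e^{-N}$, we get $\rho(F>C'u)\le Cmh^\alpha$ for a large constant $C'$. Choosing $h=(m\e^s)^{-1/\alpha}$ yields
\begin{equation}\label{tail}
\rho\Big(F>C\big(m^2+\eta^2\log m+(1+\eta^2)s\big)\Big)\le C\e^{-s},\qquad s\ge0.
\end{equation}

(iii) \emph{Parts (1) and (2) for $w\ge1/2$.} By \eqref{tail}, $\Ent(\rho|\bar\rho)\le C(m^2+\eta^2\log m)$. By \eqref{cvx} and Jensen's inequality,
$$\Ent(\mu_1|\mu_\infty)\le Cw^2+C\eta^2\log(2+w).$$
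The two choices of $\eta$ give the two claims.

(iv) \emph{Parts (1) and (2) for $w<1/2$.} Take $v=0$ and $\eta^2=K_Iw^2\le1$. By \eqref{tail}, we can choose $N=C(m^2+\log(1/w))$ so that $\rho((F-N)^+)+\e^{-N}\le w^2$. Let $g=(F\wedge N)\vee(-N)$. Then
$$\Ent(\rho|\bar\rho)\le\rho(g)+w^2,\qquad\bar\rho(\e^g)\le1+w^2.$$
Define $h$ by $\e^Nmh^\alpha=w^2$, and use Lemma \ref{cpl}(1) with parameter $h^4$. The function $H_hg$ is $(N/h)$-Lipschitz, and $\E|X_1-Y_1|\le h^2\Theta_{h^4}^{1/2}\le Cmh^{3/2}$. Using \eqref{bes} twice, together with $\e^{H_hg}\le H_h\e^g$, we find
\begin{align*}
\rho(g)&\le\E H_hg(Y_1)+CNmh^\alpha\\
&\le C\Theta_{h^4}+\log\bar\rho(H_h\e^g)+Cw^2\le C\Theta_{h^4}+Cw^2.
\end{align*}
Since $\log(1/h)\le CN$, this gives
$$\Ent(\rho|\bar\rho)\le C|x-y|^2+Cw^2\big(m^2+\log(1/w)\big).$$
Now \eqref{cvx} completes the proof of (1) and (2).

(v) \emph{Part (3).} If $\sigma=\sigma(x)$, Lemma \ref{cpl}(1) applies with $\eta=0$ and $|v|\le Kw$, and the claim follows from \eqref{cvx}.

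Let $\sigma=\sigma(\gamma)$. Put $\bar a=(\sigma\sigma^*)(\mu_\infty)$, $D_t=a_t-\bar a$ and $\rho_t=\L_{X_t}$. By {\bf(H)}, $\|D_t\|\le C(w\wedge1)$. For $t\in[1/2,1)$ let $h=\frac14\sqrt{1-t}$, let $\chi_t$ be the function of Lemma \ref{gau}(2) for the interval $[t-h,t]$, and set
$$f_t(z)=\E\big[1_{G(h)}(X_{t-h})\chi_t(z-X_{t-h})\big].$$
By that lemma, Theorem \ref{reg} and Schwarz's inequality,
$$f_t(z)\d z\le\rho_t(\d z),\qquad1-\int f_t\,\d z\le Cm(1-t)^\alpha,\qquad\int\frac{|\nabla f_t|^2}{f_t}\d z\le\frac C{\sqrt{1-t}}.$$
Let $\vartheta_t\in[0,1]$ be a jointly measurable density of $f_t\d z$ with respect to $\rho_t$, and set $\vartheta_t=0$ for $t<1/2$. Put $V_t=-\frac12\vartheta_tD_t\nabla\log f_t$, with $V_t=0$ where $\vartheta_t=0$. Integration by parts gives
$$\tfrac12\rho_t\big(\vartheta_t\mathrm{tr}(D_t\nabla^2\phi)\big)=\rho_t(\<V_t,\nabla\phi\>),\qquad\phi\in C_0^\infty(\R^d).$$
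Hence $(\rho_t)$ also solves the Fokker--Planck equation with drift $b_t+V_t$ and diffusion matrix $\hat a_t=\bar a+(1-\vartheta_t)D_t$. This matrix lies between $\delta_2I$ and $\delta_1I$.

The superposition principle \cite[Theorem 2.5]{Tr} states that a weakly continuous probability solution of a Fokker--Planck equation, with coefficients in $L^1(\rho_t\d t)$, is the family of marginals of a solution to the martingale problem. It applies here by \eqref{mom}. We obtain a weak solution of
$$\d X'_t=(b_t+V_t)(X'_t)\d t+\hat a_t^{1/2}(X'_t)\d W'_t,\qquad\L_{X'_t}=\rho_t.$$
Apply Lemma \ref{cpl}(1) to $X'$ with reference coefficients $b(\cdot,\mu_\infty)$ and $\bar a^{1/2}$, which also generate $\bar P_t$. Take $\beta_t=b(X'_t,\mu_\infty)$, so that
$$|v_t|\le Kw+|V_t(X'_t)|,\qquad\eta_t=\|\hat a_t^{1/2}(X'_t)-\bar a^{1/2}\|_{HS}\le C(w\wedge1)(1-\vartheta_t(X'_t)).$$
We obtain
\begin{align*}
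\Ent(\rho|\bar\rho)\le C\E\Theta_0&\le C|x-y|^2+Cw^2+C(w\wedge1)^2\int_0^1\big((1-t)^{-1/2}+m(1-t)^{\alpha-1}\big)\d t\\
&\le C|x-y|^2+Cw^2+Cm(w\wedge1)^2.
\end{align*}
By \eqref{cvx}, $\Ent(\mu_1|\mu_\infty)\le Cw^2$. The last inequality in (3) is the Talagrand inequality of Theorem \ref{W2}.
\end{proof}

\section{Sharpness}

Fix any $K_I\in(0,1)$ and put $\kappa=\sqrt{K_I/8}$. All the examples satisfy $\frac14I\le\sigma\sigma^*\le4I$ and
\begin{equation}\label{UD}
2\<b(x,\gamma)-b(y,\gamma'),x-y\>+\|\sigma(x,\gamma)-\sigma(y,\gamma')\|_{HS}^2\le-|x-y|^2+K_I\W_2(\gamma,\gamma')^2.
\end{equation}
Thus {\bf(H)} holds with fixed structural constants and arbitrarily weak interaction. The invariant measure $\mu_\infty$ is unique by synchronous coupling.

\subsection{The logarithmic factor}

\begin{thm}\label{sharp}
In each of the following settings there are coefficients as above, measures $\mu_n\in\PP$, numbers $\vv_n>0$ and a constant $c>0$ such that
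$$\W_2(\mu_n,\mu_\infty)^2\vee\Ent(\mu_n|\mu_\infty)\le\vv_n^2,\qquad\Ent(P_1^*\mu_n|\mu_\infty)\ge c\psi(\vv_n).$$
\begin{enumerate}
\item[$(1)$] $d=2$, $\sigma=I$, and $\vv_n\to\infty$.
\item[$(2)$] $d=3$, $b$ does not depend on the measure, $\sigma$ is Lipschitz, and $\vv_n\to0$.
\end{enumerate}
In particular, \eqref{lin} fails in both settings.
\end{thm}

\begin{proof}
(1) Write $x=(u,z)$ and $\bar z(\gamma)=\int z\,\d\gamma$. Take $R_1$ large and $R_{n+1}=R_n^2$. With the convention $1/0=\infty$, define
$$c_n(\zeta)=1+\frac{\kappa^2}4\big((R_n-|\zeta|)^+\big)^2,\qquad f(u,\zeta)=\sum_n\Big(\frac{c_n(\zeta)}{(R_n-u)^+}\wedge R_n^{3/2}-R_n\Big)^+.$$
The $n$-th term vanishes for $u\le R_n/2$ and is constant for $u\ge R_n$. Since $|c_n'|^2\le\kappa^2c_n$, the locally Lipschitz function $f$ satisfies $|\partial_\zeta f|^2\le\kappa^2\partial_uf$ a.e. Integration along segments gives
$$(f(u,\zeta)-f(u',\zeta'))(u-u')\ge-\kappa^2|\zeta-\zeta'|^2/4.$$
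Hence $b(x,\gamma)=(-u-f(u,\bar z(\gamma))+\kappa\bar z(\gamma),\,-z)$ satisfies \eqref{UD}. Its equilibrium is $\mu_\infty=\pi\otimes N(0,\frac12)$, where $\pi(\d u)\propto\exp(-u^2-2\int_0^uf(v,0)\d v)\d u$. With $R=R_n$, integrating $f(\cdot,0)$ over $[R/2,R-\sqrt R]$ gives
$$\pi([R-\sqrt R,\infty))\le\e^{-cR^2\log R}.$$

Let $\vv_n=4\e R/\kappa$ and $\mu_n=\pi\otimes N(\vv_n,\frac12)$. The two upper bounds are then equalities, and $\kappa\bar z(P_t^*\mu_n)\ge4R$ on $[0,1]$. During this time $c_n=1$, so the first coordinate $U$ has drift at least $2R$ on $(-\infty,R-1]$. With probability tending to one, $U$ therefore reaches $R-1$ before time $1$, and then $U_1\ge R-1-2\sup_{t\le1}|W_t|\ge R-\sqrt R$. The inequality $\Ent(\nu|\pi)\ge\nu(A)\log(1/\pi(A))-\log2$ finishes the proof.

(2) We put a little mass on fast rotating orbits far from the origin. The law then acts as a clock, which lets $\sigma$ perturb the first coordinate at many different scales in turn. Write $x=(u,z)\in\R\times\mathbb C$ and take
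$$b(u,z)=\big(-u,\ -z+\tfrac\i2z\log^+|z|\big),\qquad\sigma(x,\gamma)=\mathrm{diag}(s(u,\gamma^z),1,1),$$
where $\gamma^z$ is the $z$-marginal and $s$ is constructed below. The symmetric part of $\nabla b$ is at most $-\frac34I$. The $z$-equation is autonomous. It preserves $\pi'=N(0,\frac12I)$, because the rotation is divergence free and tangent to circles. Let $\pi=N(0,\frac12)$. The index $L$ runs over $\{2^nL_0:n\ge0\}$ with $L_0$ a large integer, and $\vv=\vv_L=32^{-L}$, $N=16^L$.

\emph{The clock.} For $N<k\le2N$ put $R_k=\e^{2k}$ and $p_k=\vv^2/(NR_k^2)$, and let $\bar p=\sum p_k$. The noiseless orbit from $R_k$ is $z_k(t)=R_k\exp(-t+\i(kt-t^2/4))$. Let $\gamma_t^L$ be the law of the $z$-component started from
$$\gamma_0^L=(1-\bar p)\pi'+\sum_kp_kN(R_k,\tfrac12I),\qquad\text{and put}\quad\hat\gamma_t^L=(1-\bar p)\pi'+\sum_kp_k\delta_{z_k(t)}.$$
By convexity, $\W_2(\gamma_0^L,\pi')^2\vee\Ent(\gamma_0^L|\pi')\le\vv^2$. By dissipativity, $\W_2(\gamma_t^L,\hat\gamma_t^L)\le C\sqrt{\bar p}\le C\vv^2$. We claim that for $t,t'\in[0,1]$,
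\begin{equation}\label{sep}
c\vv\le\W_2(\hat\gamma_t^L,\pi')\le C\vv,\qquad\W_2(\hat\gamma_t^L,\hat\gamma_{t'}^L)\ge c\vv(1\wedge N|t-t'|).
\end{equation}
The upper bound is clear. We have $\pi'(|z|>R_k/(2\e))\le p_k/2$, and $|z_k(t)-z_j(t')|\ge cR_k$ for $j\ne k$. So every coupling moves half of the atom at $z_k(t)$ by at least $cR_k$ in the first case, and by at least $c|z_k(t)-z_k(t')|$ in the second. The claim follows because
$$\frac1N\sum_k\frac{|z_k(t)-z_k(t')|^2}{R_k^2}\ge\e^{-2}\Big(1-\Big|\frac1N\sum_k\e^{\i k(t-t')}\Big|^2\Big)\ge c(1\wedge N|t-t'|)^2.$$

\emph{The noise.} Let $Q_t$ be the semigroup of $\d U=-U\d t+\d W$. Put $g(u)=\sum_{k=1}^L\cos(2^ku)$ and
$$q_t(u)=(Q_tg)''(u)=-\sum_{k=1}^L4^k\e^{-2t}\cos(2^k\e^{-t}u)\e^{-4^{k-1}(1-\e^{-2t})}.$$
For $t\in[0,1]$ define $h_L(t,u)=(1-t)q_{1-t}((u\wedge L)\vee(-L))$. Then
$$|q|\le C4^L,\quad|h_L|\le C,\quad|\partial_uq|+|\partial_uh_L|\le C8^L,\quad|\partial_th_L|\le CN.$$
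By \eqref{sep}, there is $\kappa_1\in(0,1]$, independent of $L$, such that
$$\kappa_1\vv|h_L(t,u)-h_L(t',u)|\le\kappa\W_2(\hat\gamma_t^L,\hat\gamma_{t'}^L),\qquad\kappa_1\vv|h_L(t,u)|\le\tfrac\kappa2\W_2(\hat\gamma_t^L,\pi').$$
Set $s=1+s_+-s_-$, where
$$s_\pm(u,\gamma)=\sup_{L,\ t\in[0,1]}\big(\pm\kappa_1\vv_Lh_L(t,u)-\kappa\W_2(\gamma,\hat\gamma_t^L)\big)^+.$$
For large $L_0$, $s$ takes values in $[\frac12,\frac32]$, and it is $\frac12$-Lipschitz in $u$ and $2\kappa$-Lipschitz in $\gamma$. So \eqref{UD} holds. Also $s(\cdot,\pi')=1$, which gives $\mu_\infty=\pi\otimes\pi'$.

At $\gamma=\hat\gamma_t^L$, the terms of index $L$ have supremum $(\pm\kappa_1\vv h_L(t,u))^+$. The terms of larger index are $O(\vv^2)$, and those of smaller index vanish by \eqref{sep}. Hence, uniformly in $u$ and $t\in[0,1]$,
$$s(u,\gamma_t^L)=1+\kappa_1\vv h_L(t,u)+O(\vv^2).$$

\emph{The lower bound.} Start from $\pi\otimes\gamma_0^L$. The first coordinate $U_t$ stays within $C\vv$, in $L^2$, of a stationary Ornstein--Uhlenbeck process. The function $h_L(t,\cdot)q_{1-t}$ is $(C/\vv)$-Lipschitz. It\^o's formula for $Q_{1-t}g(U_t)$ thus gives
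$$\E g(U_1)-\pi(g)=\frac12\int_0^1\E\big[(s(U_t,\gamma_t^L)^2-1)q_{1-t}(U_t)\big]\d t=\kappa_1\vv\int_0^1t\pi(q_t^2)\d t+O(\vv).$$
Here the truncation at $\pm L$ was removed using $4^L\pi(|u|>L)\le C$. Let $g_j$ be the coefficients of $g$ in the orthonormal Hermite basis of $L^2(\pi)$. Since $g$ is even, $g_1=0$, and
$$\int_0^1t\pi(q_t^2)\d t=\sum_{j\ge2}g_j^2\int_0^14j(j-1)t\e^{-2jt}\d t\ge\tfrac14\Var_\pi(g).$$
From $\pi(\cos(\xi\,\cdot))=\e^{-\xi^2/4}$ we get $\Var_\pi(g)\ge L/2-1$. For large $L$ and $\theta=\kappa_1\vv/16$, it follows that $\E g(U_1)-\pi(g)\ge2\theta\Var_\pi(g)$. Since $\e^v\le1+v+v^2$ for $|v|\le1$,
$$\Ent(\L_{U_1}|\pi)\ge\theta(\E g(U_1)-\pi(g))-\log\pi(\e^{\theta(g-\pi(g))})\ge\theta^2\Var_\pi(g)\ge c\vv^2\log(1/\vv).$$
The entropy of the full law is at least that of this marginal.
\end{proof}

\subsection{Failure of the log-Harnack inequality}

\begin{thm}\label{noLH}
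For $d=2$ there are coefficients satisfying {\bf(H)}, \eqref{UD} and {\bf(L)}, with $\sigma=\sigma(\gamma)$, and measures $\mu_n,\nu_n$ such that $\W_2(\mu_n,\nu_n)$ is constant while $\Ent(P_1^*\mu_n|P_1^*\nu_n)\to\infty$. In particular \eqref{LH} fails.
\end{thm}

\begin{proof}
(i) \emph{A model with jumps.} Let $\Phi_\ell(u)=\frac u2+\frac\ell4\sin\frac u\ell$. For $j=1,2$, let $U^j$ start from $0$ and follow $\d U=-U\d t+j\,\d W$, except that at finitely many times $1-\ell^2\in(0,1)$ it jumps from $U$ to $\Phi_\ell(U)$. The jump times are the same for both $j$.

Add one more jump at time $1-\ell^2$, call the new processes $\tilde U^j$, and let $\ell\to0$. The law of $U^j_{1-\ell^2}$ converges in variation to the law of $U_1^j$, which has a density. By the Riemann--Lebesgue lemma,
$$\big(2\tilde U^j_1,\ \e^{2\i\tilde U_1^j/\ell}\big)\longrightarrow\big(U_1^j,\ \e^{\i(\Xi+\frac12\sin\Xi+2jG)}\big)\quad\text{in law},$$
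where $\Xi$ is uniform on $[0,2\pi]$, $G$ is standard normal, and $U_1^j,\Xi,G$ are independent. The second component of the limit has mean $-\e^{-2j^2}\E[\sin\Xi\,\sin(\frac12\sin\Xi)]$, which depends on $j$. By lower semicontinuity and additivity of entropy,
$$\liminf_{\ell\to0}\Ent(\L_{\tilde U_1^1}|\L_{\tilde U_1^2})\ge\Ent(\L_{U_1^1}|\L_{U_1^2})+c$$
with an absolute constant $c>0$. Thus finitely many jumps make the entropy exceed any given $n$.

(ii) \emph{Replacing the jumps by a drift.} The map $\Phi_\ell$ is the time-one flow of the field
$$(\Phi_\ell-\mathrm{id})\circ((1-\tau)\mathrm{id}+\tau\Phi_\ell)^{-1},\qquad\tau\in[0,1].$$
This field is smooth, Lipschitz in $u$ and nonincreasing in $u$, because $\frac14\le\Phi_\ell'\le\frac34$. Run it during a short time interval by a smooth time change, and make it constant in $u$ on each side of a large interval. The resulting laws at time $1$ approximate those of step (i) weakly.

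By lower semicontinuity, we obtain a bounded Lipschitz function $\beta_n(t,u)$, nonincreasing in $u$ and zero for $t\notin(0,1)$, with the following property. The solutions of
$$\d U^j=(-U^j+\beta_n(t,U^j))\d t+j\,\d W,\qquad U_0^j=0,$$
satisfy $\Ent(\L_{U_1^1}|\L_{U_1^2})>n$.

(iii) \emph{The McKean-Vlasov SDE.} Write $x=(u,z)$, and let $\bar z(\gamma)$ and $\varsigma(\gamma)$ be the mean and standard deviation of $z$. Both are $1$-Lipschitz for $\W_2$. Set
\begin{align*}
b(x,\gamma)&=\Big(-u+\sum_n\beta_n\big(\log(R_n/\bar z(\gamma)),u\big),\ -z\Big),\\
\sigma(\gamma)&=\mathrm{diag}\big(1+\min\{1,\kappa(\varsigma(\gamma)-1)^+\},\ 1\big),
\end{align*}
where the sum is zero if $\bar z(\gamma)\le0$. If $R_n$ grows fast enough, the terms have disjoint supports in $\bar z$ and the sum is $\kappa$-Lipschitz in $\bar z$. Then \eqref{UD} and {\bf(L)} hold.

Take $\mu_n=\delta_0\otimes\delta_{R_n}$ and $\nu_n=\delta_0\otimes N(R_n,v^2)$ with $v=\e(1+1/\kappa)$, so that $\W_2(\mu_n,\nu_n)=v$. Along both flows $\bar z=R_n\e^{-t}$. On $[0,1]$ the first noise coefficient equals $1$ along the first flow and $2$ along the second. The first coordinates are therefore $U^1$ and $U^2$, and $\Ent(P_1^*\mu_n|P_1^*\nu_n)>n$.
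\end{proof}

\section{Appendix}
\subsection{Increments of an elliptic martingale}

\begin{lem}\label{hull}
Let $M$ be a continuous $\R^d$-valued martingale on $[0,T]$ with $\delta_2I\le\d\<M\>/\d t\le\delta_1I$, and let $\varphi_s(t)=(1-(T-t)/s)^+$. There are $c,C>0$, depending only on $d,\delta_1,\delta_2$, with the following property. For $S\in(0,T]$ and $\Lambda\ge1$, with probability at least $1-C\Lambda^{-c}$, inequality \eqref{hl} holds for all unit vectors $n$.
\end{lem}

\begin{proof}
Let $\theta\le1/4$, to be fixed below, and $\ell=\lfloor\log\Lambda/\log(1/\theta)\rfloor$. We may assume $\ell\ge1$. Put $s_j=\theta^jS$ for $0\le j\le\ell$, $s_{\ell+1}=0$ and $I_j=[T-s_j,T-s_{j+1}]$. For $j<\ell$ write
$$s_j^{-1/2}\int_0^T\varphi_{s_j}\d M=U_j+V_j,$$
where $U_j$ is the contribution of $I_j$.

Fix $n$. Given $\F_{T-s_j}$, the vector $U_j$ is centred with bounded fourth moment, and $\<U_j,n\>$ has variance at least $\delta_2/8$. By the Paley--Zygmund and Chebyshev inequalities, there is $c_1\in(0,1)$, independent of $\theta$, such that the event
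$$\{\<U_j,n\>\ge3c_1,\ |U_j|\le1/c_1\}$$
has conditional probability at least $2c_1$. By Azuma's inequality, at least $c_1\ell$ of these events occur, except with probability $\e^{-c\ell}$.

Let $O_j=s_j^{-1/2}\sup_{t\in I_j}|M_t-M_{T-s_j}|$. Integration by parts gives $|V_j|\le2\sum_{k>j}\theta^{(k-j)/2}O_k$, so $\sum_j|V_j|\le4\sqrt\theta\sum_{k=1}^\ell O_k$. Since $\E[\e^{O_k}|\F_{T-s_k}]\le C$, the last sum is at most $C_1\ell$ except with probability $\e^{-\ell}$, where $C_1$ does not depend on $\theta$. Choose $\theta$ with $4C_1\sqrt\theta<c_1^2$. Then fewer than $c_1\ell$ indices have $|V_j|\ge c_1$.

Outside these exceptional events, some $j$ satisfies $\<U_j+V_j,n\>\ge2c_1$ and $|U_j+V_j|\le2/c_1$. A union bound over a $(c_1^2/2)$-net of the sphere completes the proof.
\end{proof}

\subsection{Local Gaussian approximation}

The proof of (1) below freezes the coefficients on a final time interval, as in \cite{DF}.

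\begin{lem}\label{gau}
Consider \eqref{dec} on $[t-h,t]$, where $0<h\le1$. Suppose that $|b_s|\le h^{-1/4}$ on the closed ball $B$ of centre $z$ and radius $h^{1/4}$, for all $s$ in this interval. Put $A=\int_{t-h}^ta_s(z)\d s$. The following hold with $C$ depending only on $d,K_1,\delta_1,\delta_2$.
\begin{enumerate}
\item[$(1)$] $\|P_{t-h,t}(z,\cdot)-N(z,A)\|\le Ch^{1/8}$.
\item[$(2)$] If $\sigma_s$ does not depend on the position, there is a nonnegative $\chi\in C^1(\R^d)$, determined by $h$ and $A$, such that
$$P_{t-h,t}(z,\d y)\ge\chi(y-z)\d y,\qquad\int\chi\ge1-Ch^{1/4},\qquad\int\frac{|\nabla\chi|^2}\chi\le\frac Ch.$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) Start $X$ from $z$ at time $t-h$, and let $\tau$ be its exit time from $B$. Then $\E|X_{s\wedge\tau}-X_{s'\wedge\tau}|^2\le C|s-s'|$, so $\P(\tau\le t)\le C\sqrt h$. By {\bf(H)},
$$\|\sigma_s(y)-\sigma_s(y')\|_{HS}^2\le Ch^{-1/4}|y-y'|,\qquad y,y'\in B.$$
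Let $\tilde X$ be the It\^o process started from $z$ with drift $1_{\{s<\tau\}}b_s(X_s)$ and diffusion coefficient $\sigma_s(X_{s\wedge\tau})$. It agrees with $X$ until $\tau$. For $0<u\le h$ put
$$\xi^u=\tilde X_{t-u}+\int_{t-u}^t\sigma_s(X_{(t-u)\wedge\tau})\d W_s.$$
Given $\F_{t-u/2}$, both $\xi^u$ and $\xi^{u/2}$ are Gaussian, with covariances between $\frac12\delta_2uI$ and $\frac12\delta_1uI$. The differences $\Delta_1$ of their means and $\Delta_2$ of their covariances satisfy
$$\E|\Delta_1|^2/u+\E\|\Delta_2\|^2/u^2\le Ch^{-1/4}u^{1/2}.$$
Pinsker's inequality for Gaussian laws gives $\|\L_{\xi^u}-\L_{\xi^{u/2}}\|\le Ch^{-1/8}u^{1/4}$. Sum over $u=2^{-j}h$. Since $\xi^h$ has law $N(z,A)$ and $\xi^u\to\tilde X_t$ in probability, (1) follows.

(2) Let $\xi_s=\int_{t-h}^s\sigma_r\d W_r$, and let $g_A$ be the density of $\xi_t$. With $\beta_s=(1_Bb_s)(z+\xi_s)$, set
$$J=\int_{t-h}^t\<a_s^{-1}\beta_s,\d\xi_s\>-\frac12\int_{t-h}^t\<a_s^{-1}\beta_s,\beta_s\>\d s.$$
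By Girsanov's theorem, the law of $X_t-z$ dominates the measure with density
$$g_A(y)\,\E\big[\e^J1_{\{\sup|\xi|<h^{1/4}\}}\,\big|\,\xi_t=y\big]\ge g_A(y)\Big(1-\E\big[|J|+h^{-1/4}\sup|\xi|\,\big|\,\xi_t=y\big]\Big).$$
Given $\xi_t=y$, the process $\xi$ is a Gaussian bridge. It has the same quadratic variation, and its drift is $a_s(\int_s^ta_r\d r)^{-1}(y-\xi_s)$. The expected modulus of this drift is at most $C(|y|/h+(t-s)^{-1/2})$. The last conditional expectation is therefore at most $k(y):=Ch^{-1/4}(\sqrt h+|y|)$.

Take $\chi=((1-k)^+)^2g_A$, after replacing $\sqrt h+|y|$ in $k$ by the larger smooth function $2(h+|y|^2)^{1/2}$. Then $\int\chi\ge1-2\int kg_A\ge1-Ch^{1/4}$, and
$$\int\frac{|\nabla\chi|^2}\chi\le8\int|\nabla k|^2g_A+2\int\frac{|\nabla g_A|^2}{g_A}\le\frac Ch.\qedhere$$
\end{proof}

\end{document}
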